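\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\def\Lie{{\mathscr Lie}}
\def\Eil{{\mathscr Eil}}
\def\sP{{\mathscr P}}
\def\sQ{{\mathscr Q}}
\def\sN{{\mathscr N}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\tr{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Operations of three compatible brackets]{Combinatorial bases for multilinear operations of three or more compatible brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

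\begin{abstract}
Liu proved Feigin's rank formulas $n^{n-1}$ and $(n+1)^{n-1}$ for two compatible brackets by means of dual modules $\Eil_2(n)$ and $\sQ_2(n)$ of two-colored graphs. We study these modules for $k$ colors. Over any commutative ring, we prove that $\sQ_3(n)$ is free of rank $2^n(n+1)^{n-2}$, and we find the rank of the tree part of $\Eil_k(n)$ for every $k$. In both cases we construct a basis of graphs. We also show that, in characteristic zero, $\sQ_k(n)$ is dual to the space of all natural $n$-linear operations of $k$ constant Poisson brackets.
\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a commutative ring with unit and let $X=\{1<2<\dots<n\}$. Several Lie brackets on an $R$-module are {\it compatible} if all their linear combinations are Lie brackets. Write $\Lie_k(n)$ and $\sP_k(n)$ for the multilinear parts of the free Lie algebra and the free Poisson algebra on $X$ with $k$ compatible brackets. For $k=1$ their ranks are $(n-1)!$ and $n!$. The main theorems of Liu \cite{liu}, conjectured by Feigin, say that for $k=2$ they are free of ranks $n^{n-1}$ and $(n+1)^{n-1}$.

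Liu's proof pairs these modules with modules of two-colored graphs, whose definition makes sense for any number of colors. Let $\sQ_k(n)$ be the commutative $R$-algebra with generators $x^a_{ij}$, where $i\ne j$ are in $X$ and $1\le a\le k$, and with the following relations, for distinct $i,j,l$:
\begin{itemize}
\item[(S)] $x^a_{ij}+x^a_{ji}=0$,
\item[(M)] $x^a_{ij}x^b_{ij}=0$,
\item[(J)] $x^a_{ij}x^a_{jl}+x^a_{jl}x^a_{li}+x^a_{li}x^a_{ij}=0$,
\item[(MJ)] $x^a_{ij}x^b_{jl}+x^a_{jl}x^b_{li}+x^a_{li}x^b_{ij}+x^b_{ij}x^a_{jl}+x^b_{jl}x^a_{li}+x^b_{li}x^a_{ij}=0$.
\end{itemize}
We read $x^a_{ij}$ as an edge $i\to j$ of color $a$, so monomials are graphs on $X$. Let $\Eil_k(n)$ be the span of the connected graphs and $\Eil_k^{\tr}(n)$ the span of the trees.

For $k\le2$, graphs with cycles vanish, $\Eil_k(n)$ is dual to $\Lie_k(n)$, and $\sQ_k(n)$ is dual to $\sP_k(n)$; see \cite{sinha,liu}. In dual form, then, Feigin's formulas give the ranks of $\Eil_2(n)=\Eil_2^{\tr}(n)$ and $\sQ_2(n)$. With three colors, cycles no longer vanish. Our main theorem is that the sequence $n!$, $(n+1)^{n-1}$ nevertheless continues with a product formula.

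\begin{thm}\label{main1}
$\sQ_3(n)$ is free of rank $2^n(n+1)^{n-2}$. Its connected part $\Eil_3(n)$ is free of rank
$$2(2n)^{n-1}-(n-1)!\sum_{j=0}^{n-1}\frac{(2n)^j}{j!}.$$
\end{thm}

The formula $n^{n-1}$ extends to any number of colors.

\begin{thm}\label{main2}
For every $k\ge1$, $\Eil_k^{\tr}(n)$ is free of rank
$$(n-1)!\,[z^{n-1}]\ (1-z)^{k-2}\exp\Big(n\sum_{j=1}^{k-1}\frac{1-(1-z)^j}{j}\Big).$$
\end{thm}

Our bases consist of graphs, so they also give the rank for any prescribed number of edges of each color. Discarding the graphs that use the third color in Theorem \ref{main1} gives back the dual form of both of Feigin's formulas.

The next theorem explains what these ranks count. A multilinear differential operator built from $k$ constant Poisson brackets is {\it natural} if it is invariant under every vector field that preserves the brackets (Definition \ref{natural}).

\begin{thm}\label{main3}
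Let $R$ be a field of characteristic zero. For every $k\ge1$, the space $\sN_k(n)$ of natural $n$-linear operations is dual to $\sQ_k(n)$. In particular, for one, two and three brackets its dimension is $n!$, $(n+1)^{n-1}$ and $2^n(n+1)^{n-2}$.
\end{thm}

Thus $\sN_k(n)\cong\sP_k(n)$ for $k\le 2$. For $k\ge3$ there are natural operations that cannot be written with brackets and products, and our formulas count these as well. For $k\ge4$ we do not determine the part of $\sQ_k(n)$ spanned by graphs with cycles.

The paper is organized as follows. In Section \ref{secstrand} we introduce strands, the pieces from which our bases are made. In Section \ref{secspan} we construct a set $\cB_n$ of graphs and show that it spans. In Section \ref{secind} we prove its independence, using rational functions of commuting and anticommuting variables. We count $\cB_n$ in Section \ref{seccount}, which gives Theorems \ref{main1} and \ref{main2}. Section \ref{secnat} proves Theorem \ref{main3}, and Section \ref{secques} discusses four or more colors.

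We end the introduction with related work. Dotsenko and Khoroshkin \cite{dk} proved Feigin's formulas independently of Liu, and with Bershtein \cite{bdk} they computed the dimension of $\sQ_2(n)$, which they call the double even Orlik--Solomon algebra. Liu asked for a version of her theorems with $k$ brackets and equally simple rank formulas. Gonz\'alez D'Le\'on \cite{gdl} answered with bases and characters of $\Lie_k(n)$ for all $k$; his ranks are given by sums over trees and by a compositional inverse. His results do not determine $\Eil_k^{\tr}(n)$ or $\sQ_k(n)$ for $k\ge 3$ (see Example \ref{small}).

Feigin's conjecture was motivated by Haiman's work. The diagonal coinvariants in two sets of variables have dimension $(n+1)^{n-1}$ \cite{hai2}, and $2^n(n+1)^{n-2}$ is the value Haiman conjectured for three sets \cite{hai1}. We make no claim about that conjecture. The same number occurs in a conjecture of Kirillov, recorded in \cite{bdk}, about a different algebra, which is anticommutative, has two colors and allows double edges. We do not study that algebra here.

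\section{Colored graphs and strands}\label{secstrand}

The relations have integer coefficients, so it suffices to find bases over $\Z$. We take $R=\Z$ until Section \ref{secnat}. We allow any finite vertex set $Y$ and write $\sQ_k(Y)$ and $\Eil_k(Y)$. A {\it graph} is a simple graph with colored edges; it determines a monomial up to sign. The relations preserve the number of edges of each color and the partition of $Y$ into components. Hence
\begin{equation}\label{comp}
\sQ_k(Y)=\bigoplus_{\text{partitions }\pi\text{ of }Y}\ \bigotimes_{B\in\pi}\Eil_k(B).
\end{equation}
For $v\in\Z^k$ put $x_{ij}(v)=\sum_a v_ax^a_{ij}$. We identify the color $a$ with the $a$th unit vector. Given (S), the relations (J) and (MJ) together say that for all $v$,
\begin{equation}\label{arnold}
x_{ij}(v)\,x_{jl}(v)=x_{il}(v)\big(x_{ij}(v)+x_{jl}(v)\big).
\end{equation}

We treat two cases side by side. In the {\it full case}, $k=3$ and we consider all connected graphs. In the {\it tree case}, $k$ is arbitrary and we consider only trees. The first assertion of the next lemma is in \cite{liu}.

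\begin{lem}\label{sparse}
A graph with a cycle that uses at most two colors is zero. Hence, for $k=3$, a graph on $n$ vertices with more than $3(n-1)/2$ edges is zero.
\end{lem}

\begin{proof}
Consider $x_{12}(v_1)x_{23}(v_2)\cdots x_{\ell1}(v_\ell)$, with all $v_i$ in the span of two colors. For $\ell=2$ it vanishes by (M). For $\ell\ge3$ it vanishes whenever two consecutive vectors agree, by \eqref{arnold} and induction. So it is an alternating function of at least three vectors in a free module of rank two, and it is zero. In a nonzero graph, each pair of colors therefore covers at most $n-1$ edges. Now sum over the three pairs.
\end{proof}

\begin{defn}
Let $G$ be a connected graph on $Y$ and let $s\ne t$ be in $Y$. The {\it core} of $G$ is the set of vertices lying on some simple path from $s$ to $t$. We call $G$ {\it loose} for $(s,t)$ if its core is not all of $Y$.
\end{defn}

The core is the union of the blocks between $s$ and $t$ in the block tree of $G$. This gives the following facts.
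\begin{itemize}
\item[(C1)] $G$ consists of its induced subgraph on the core together with pairwise disjoint connected graphs, one {\it hanging} at each core vertex and meeting the core only there. (A hanging graph may be a single vertex.)
\item[(C2)] A loose graph has a cut vertex.
\item[(C3)] If $G$ is not loose and has a cut vertex $u$, then $u\ne s,t$, and $G$ is the union of two connected graphs meeting only in $u$, one containing $s$ and the other $t$.
\end{itemize}

\begin{defn}
For $\ell\ge1$, let $\cE_\ell$ be the quotient of $\Eil_k(\{0,\dots,\ell\})$ by the span of the graphs that are loose for $(0,\ell)$. Let $\cE_0=\Z$. We make $\cE=\bigoplus_\ell\cE_\ell$ an associative algebra by joining graphs in series: in $\alpha\beta$, the labels of $\beta$ are shifted so that its first vertex is the last vertex of $\alpha$. We write $x_v=x_{01}(v)\in\cE_1$. For $\ell\ge1$, we let $D_v:\cE_\ell\to\cE_\ell$ be the operator that adds the edge $x_{0\ell}(v)$.
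\end{defn}

Both operations take loose graphs to loose graphs or to zero, so they are well defined. The last identity below is the Rota--Baxter identity.

\begin{lem}\label{rb}
For all $v$ and all $\alpha,\beta\in\cE$ of positive degree,
\begin{gather*}
x_vx_v=0,\qquad D_v(\alpha)x_v=D_v(\alpha x_v),\qquad x_vD_v(\beta)=D_v(x_v\beta),\\
D_v(\alpha)D_v(\beta)=D_v\big(D_v(\alpha)\beta+\alpha D_v(\beta)\big).
\end{gather*}
\end{lem}

\begin{proof}
Each left side contains $x_{su}(v)x_{ut}(v)$, where $s,t$ are its first and last vertices and $u$ is the vertex shared by its two factors. By \eqref{arnold}, replace this with $x_{st}(v)x_{su}(v)+x_{st}(v)x_{ut}(v)$. This gives the last identity. If the second factor is $x_v$, then in the first new term $t$ is adjacent only to $s$, so that term is loose. If the first factor is $x_v$, the second new term is loose in the same way.
\end{proof}

For a set of colors $J=\{a_1<\dots<a_j\}$, put $x_J=x_{a_1}\cdots x_{a_j}\in\cE$. Put $F_0=1$, and for $k=3$ define
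$$F_{m+1}=D_3(x_1x_2F_m)\in\cE_{2m+2}.$$

\begin{defn}
A {\it word} is a pair $(J,m)$, where $J$ is a set of colors and $m\ge0$, whose {\it length} $\ell=|J|+2m$ is positive. In the tree case we require $m=0$.

Let $y_0,\dots,y_\ell$ be distinct vertices. The {\it strand} from $y_0$ to $y_\ell$ on this sequence, with word $(J,m)$, has the following edges:
\begin{itemize}
\item[a)] the path $y_0\to y_1\to\dots\to y_\ell$, colored first by the elements of $J$ in increasing order and then by $1,2,1,2,\dots,1,2$;
\item[b)] $m$ {\it chords} of color $3$, from $y_{|J|},y_{|J|+2},\dots,y_{\ell-2}$ to $y_\ell$.
\end{itemize}
A strand with $J=\emptyset$ is a {\it fan}.
\end{defn}

On the sequence $0,\dots,\ell$, this strand represents $x_JF_m$. For instance, $F_1$ is the triangle $x^1_{01}x^2_{12}x^3_{02}$. In a fan, the edges of any two of the three colors form a spanning tree.

\begin{lem}\label{closed}
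Let $k=3$. The span $\cS$ of the elements $x_JF_m$, including $1$, is a subalgebra of $\cE$, and each $D_v$ preserves its part of positive degree.
\end{lem}

\begin{proof}
By Lemma \ref{sparse}, $D_v(F_m)=0$ for $m\ge1$ and $D_v(x_uF_m)=0$ for $m\ge0$. Next, $D_w(x_ux_vF_m)$ is trilinear in $u,v,w$. By Lemma \ref{rb} it vanishes for $u=v$, and for $u=w$ it equals $x_uD_u(x_vF_m)=0$. So it is alternating, and
\begin{equation}\label{det}
D_w(x_ux_vF_m)=\det(u,v,w)\,F_{m+1}.
\end{equation}
Let $(a,b,c)$ be a cyclic shift of $(1,2,3)$. The $x_v$ anticommute, so Lemma \ref{rb} and \eqref{det} give
\begin{equation}\label{three}
D_a(x_1x_2x_3F_m)=D_a(x_ax_bx_cF_m)=x_aD_a(x_bx_cF_m)=x_aF_{m+1}.
\end{equation}
This proves the assertion on $D_v$.

We show by induction that $F_m$ commutes with every $x_a$. If it does, then
$$F_{m+1}x_a=D_a(x_bx_cF_m)x_a=D_a(x_bx_cF_mx_a)=D_a(x_1x_2x_3F_m)=x_aF_{m+1},$$
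by \eqref{det}, Lemma \ref{rb} and \eqref{three}. The Rota--Baxter identity now gives
$$F_{m+1}F_{m'+1}=D_3\big(x_1x_2(F_{m+1}F_{m'}+F_mF_{m'+1})\big).$$
By induction on $m+m'$, we get $F_mF_{m'}=\binom{m+m'}{m}F_{m+m'}$. Hence $\cS$ is closed under products.
\end{proof}

\begin{cor}\label{noncross}
Let $k=3$, and let $G$ be a graph on $\{0,\dots,\ell\}$ that contains the path $0,1,\dots,\ell$ and has no edges $\{i,j\},\{i',j'\}$ with $i<i'<j<j'$. Then the class of $G$ lies in $\cS$.
\end{cor}

\begin{proof}
We induct on the number of edges and may assume $\ell\ge2$. If $\{0,\ell\}$ is an edge, then $G=\pm D_a(G')$ for a smaller graph $G'$ of the same kind. Otherwise no edge passes over the largest neighbor of $0$, so $G$ is a product of two smaller graphs of the same kind. Apply Lemma \ref{closed}.
\end{proof}

\section{A basis candidate for $\Eil_3(n)$ and $\Eil_k^{\tr}(n)$}\label{secspan}

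\subsection{The construction of $\cB_n$}

\begin{defn}\label{standard}
Let $G_1$ be the single vertex $1$. For $i=2,\dots,n$, construct $G_i$ as follows.
\begin{itemize}
\item[(i)] If $i$ is a vertex of $G_{i-1}$, let $G_i=G_{i-1}$ and $(J_i,m_i)=(\emptyset,0)$.
\item[(ii)] Otherwise add to $G_{i-1}$ a strand $S_i$, with any word $(J_i,m_i)$, from $i$ to a vertex of $G_{i-1}$. All other vertices of $S_i$ must lie in $X$ and outside $G_{i-1}$.
\end{itemize}
We call $G=G_n$, together with its list of strands, a {\it standard graph}. We write $\cB_n$ for the set of standard graphs, and $T(G)$ for the spanning tree obtained from $G$ by deleting the chords.
\end{defn}

Note that $G_i$ contains $1,\dots,i$. So $i$ is the smallest vertex added by $S_i$, and all vertices added later are larger than $i$.

\begin{ex}
Let $n=3$, in the full case. If $S_2$ is a single edge, then $S_3$ is an edge from $3$ to $1$ or $2$; this gives $18$ graphs. Otherwise $S_2$ lies on the sequence $2,3,1$ and has one of the four words of length two. So $|\cB_3|=22$.
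\end{ex}

\subsection{$\cB_n$ spans}

\begin{lem}\label{network}
In both cases, for $s\ne t$ in $Y$, every connected graph on $Y$ is a linear combination of strands from $s$ to $t$ with vertex set $Y$ and of graphs loose for $(s,t)$.
\end{lem}

\begin{proof}
A tree that is not loose is a path from $s$ to $t$, so the tree case follows from $x_vx_v=0$.

In the full case, let $U(s,t)\subset\Eil_3(Y)$ be the span in question. We induct first on $|Y|$ and then on the number of edges, for all pairs $(s,t)$ at once. The case $|Y|=2$ is clear. Let $G$ be a connected graph on $Y$, with $|Y|\ge3$.

(i) {\it $G$ has a cut vertex.} If $G$ is not loose, then by (C3) it is the series product of two graphs on smaller vertex sets. Apply the induction hypothesis to both. By Lemma \ref{closed}, the series product of two strands lies in $U(s,t)$, and so does $G$.

(ii) {\it $G$ has no cut vertex and contains the edge $\{s,t\}$.} Deleting this edge leaves a connected graph, which lies in $U(s,t)$ by induction. By Lemma \ref{closed}, multiplication by $x^a_{st}$ preserves $U(s,t)$.

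(iii) {\it $G$ has no cut vertex and does not contain $\{s,t\}$.} Choose an edge $\{s',t'\}$ of $G$. By (ii), $G\in U(s',t')$. The graphs loose for $(s',t')$ and the strands with $J\neq\emptyset$ have cut vertices, so they lie in $U(s,t)$ by (i). We may therefore assume that $G$ is a fan, with $2m+1$ vertices and $3m$ edges.

A fan is a polygon with noncrossing diagonals. The polygon has odd length, so one of its two arcs from $s$ to $t$ has even length. Hence we can list the vertices around the polygon as $y_0,\dots,y_{2m}$, with $t=y_{2m}$ and $s=y_{2r}$ for some $r<m$. By Corollary \ref{noncross}, $G$ is a combination of strands on this sequence and of graphs loose for $(y_0,y_{2m})$, all with $3m$ edges. The loose graphs are covered by (C2) and (i). The only such strand is the fan, which contains the chord $\{y_{2r},y_{2m}\}=\{s,t\}$ and is covered by (ii).
\end{proof}

\begin{prop}\label{span}
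$\cB_n$ spans $\Eil_3(n)$ in the full case and $\Eil_k^{\tr}(n)$ in the tree case.
\end{prop}

\begin{proof}
We first claim that for any $s\ne t$, a connected graph is a combination of graphs each formed by a strand from $s$ to $t$ with disjoint connected graphs hanging at its vertices. Decompose the graph by (C1) and apply Lemma \ref{network} to its core. The strands give terms of the required form. The loose graphs give terms with smaller cores, so the claim follows by induction on the size of the core.

We now show by induction on $i$ that the module is spanned by graphs formed by some $G_i$ from Definition \ref{standard} with disjoint connected graphs hanging at its vertices. This is trivial for $i=1$. Take such a graph for $i-1$. If $i$ is not a vertex of $G_{i-1}$, it lies in the graph hanging at some vertex $u$, and we apply the claim to that graph with $(s,t)=(i,u)$. For $i=n$ all the hanging graphs are single vertices.
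\end{proof}

\section{The independence of $\cB_n$}\label{secind}

The fractions $1/(z_i-z_j)$ satisfy (S) and (J), as in the algebras of Orlik and Terao \cite{ot}. We give them numerators so that (M) and (MJ) hold as well. In the tree case we are free to enlarge $k$, so we assume in this section that $k\ge3$ is odd.

Let $\Lambda$ be the exterior algebra over $\Q$ on generators $\theta_i^b$, for $i\in X$ and $1\le b\le k$. Put $\theta^b_{ij}=\theta^b_i-\theta^b_j$. Let $z_2,\dots,z_n$ be commuting variables, and let $z_1=0$.

\begin{lem}
There is a ring homomorphism $\Phi:\sQ_k(n)\to\Lambda\otimes\Q(z_2,\dots,z_n)$ with
$$\Phi(x^a_{ij})=\frac{1}{z_i-z_j}\prod_{b\ne a}\theta^b_{ij},$$
where the product is taken in increasing order of $b$.
\end{lem}

\begin{proof}
The numerators have even degree $k-1$, so the images commute and satisfy (S). The numerator in (M) has degree $2k-2>k$ in the $k$ elements $\theta^b_{ij}$, so it is zero.

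Every exterior form of degree $k-1$ in $k$ variables is decomposable. So for fixed $v$, the numerator of $\Phi(x_{ij}(v))$ is $\prod_{r=1}^{k-1}(\varphi^r_i-\varphi^r_j)$, where $\varphi^r_i$ is a linear combination of $\theta_i^1,\dots,\theta_i^k$ with coefficients independent of $i$. The product
$$(\varphi^r_i-\varphi^r_j)(\varphi^r_j-\varphi^r_l)=\varphi^r_i\varphi^r_j+\varphi^r_j\varphi^r_l+\varphi^r_l\varphi^r_i$$
is invariant under cyclic shifts of $i,j,l$. Hence the images of $x_{ij}(v)x_{jl}(v)$ and of its two cyclic shifts have the same numerator. The three scalar fractions add up to zero, which gives (J) and (MJ).
\end{proof}

For an oriented multigraph $H$ without loops, put $f_H=\prod_{i\to j}(z_i-z_j)^{-1}$. Let $Y$ be a vertex set with a base vertex, whose variable is set to zero. Let $\cT(Y)$ be the $\Q$-span of the $f_T$ for trees $T$ on $Y$, and let $\cD(Y)$ be the polynomial ring in the derivatives $\partial_y=\partial/\partial z_y$ at the other vertices. The next lemma is a special case of a theorem of Brion and Vergne \cite{bv}. We include a proof.

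\begin{lem}\label{bvlem}
{\rm(i)} If $H$ is a connected multigraph on $Y$ with $|Y|-1+r$ edges, then $f_H$ is a sum of terms $Pg$, with $g\in\cT(Y)$ and $P\in\cD(Y)$ a monomial of degree $r$.

{\rm(ii)} The map $P\otimes g\mapsto Pg$ is injective on $\cD(Y)\otimes\cT(Y)$.
\end{lem}

\begin{proof}
(i) Order the pairs of vertices, and write $z_e$ for the difference along a pair $e$. Suppose $H$ has a cycle of length at least three, and let $e_0$ be its largest pair. Multiply $f_H$ by the identity $1=\sum_{e\ne e_0}\pm z_e/z_{e_0}$, summed over the cycle. Each term comes from a connected multigraph in which one edge has moved to a larger pair, so the process terminates. It ends with fractions $\prod_{e\in T}z_e^{-n_e}$, where $T$ is a spanning tree and $n_e\ge1$. In the coordinates $(z_e)_{e\in T}$, such a fraction is a multiple of a derivative of $f_T$ of order $r$.

(ii) We induct on $|Y|$. Choose a vertex $y$ other than the base. As a function of $z_y$, a tree fraction vanishes at infinity and has simple poles, whose residues are fractions of contracted trees. Hence
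$$\cT(Y)=\bigoplus_{j\ne y}(z_y-z_j)^{-1}\,\cT(Y\setminus y).$$
Derivatives of the $j$th summand vanish at $z_y=\infty$ and have their only pole in $z_y$ at $z_j$. So we may treat each $j$ separately. Replace the coordinate $z_y$ by $u=z_y-z_j$. The map becomes the tensor product of the map for $Y\setminus y$ with the injective map $\partial_u^r\mapsto(-1)^rr!\,u^{-r-1}$.
\end{proof}

\begin{lem}\label{strandfrac}
Let $S$ be a strand with word $(J,m)$ on $Y=\{y_0,\dots,y_\ell\}$, and let $T$ be its path. In the coordinates $u_r=z_{y_r}-z_{y_\ell}$, $0\le r<\ell$, we have
$$f_S=\frac{(-1)^m}{m!}\,\partial_{u_0}^m f_T+\sum_P P g_P,$$
where $g_P\in\cT(Y)$ and $P$ runs over the monomials of degree $m$ in the $\partial_{u_r}$ other than $\partial_{u_0}^m$.
\end{lem}

\begin{proof}
The fraction $f_S$ is $f_T$ times $m$ factors $u_r^{-1}$. For $r=0,\dots,\ell-2$ in turn, move these factors from $u_r$ to $u_{r+1}$ by
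$$\frac1{(u_r-u_{r+1})\,u_r^c}=\frac1{(u_r-u_{r+1})\,u_{r+1}^c}-\sum_{a=1}^{c}\frac1{u_r^a\,u_{r+1}^{c+1-a}},$$
continuing each time with the first term on the right. At the end this term is
$$u_{\ell-1}^{-m}f_T=\frac{(-1)^m}{m!}(\partial_{u_0}+\dots+\partial_{u_{\ell-1}})^mf_T.$$
Every other term is $-f_{H'}f_{H''}$, where $H'$ is a connected multigraph on $y_0,\dots,y_r,y_\ell$, and $H''$ is a multigraph on $y_{r+1},\dots,y_\ell$ that contains the path through these vertices and at least one more edge. Apply Lemma \ref{bvlem}(i) to both, with base $y_\ell$. They involve disjoint sets of variables, and every resulting monomial contains some $\partial_{u_{r'}}$ with $r'>r$.
\end{proof}

\begin{lem}\label{peel}
Fix the pairs $(J_i,m_i)$ for all $i$. The fractions $f_{T(G)}$, for the standard graphs $G$ with these pairs, are linearly independent.
\end{lem}

\begin{proof}
Let $i$ be the largest index at which a strand starts. It is a leaf of every $T(G)$. The residue at $z_i=z_y$ kills $f_{T(G)}$ unless $y$ follows $i$ on $S_i$, and in that case it deletes the leaf $i$. If $S_i$ has length greater than one, then $y$ is now a leaf of every surviving tree, and we repeat the step with $y$. When $S_i$ is used up, we pass to the preceding strand. For each $G$, this gives a sequence of residues that sends $f_{T(G)}$ to $1$ and all the other fractions to $0$.
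\end{proof}

\begin{prop}\label{basis}
$\cB_n$ is a basis for $\Eil_3(n)$ in the full case and for $\Eil_k^{\tr}(n)$ in the tree case.
\end{prop}

\begin{proof}
By Proposition \ref{span}, it remains to prove independence. Take $1$ as the base vertex. By Lemma \ref{bvlem}, we may regard each $\Phi(G)$, for $G\in\cB_n$, as an element of $\Lambda\otimes\cD(X)\otimes\cT(X)$. Give $\partial_i$ the {\it weight} $i$. Define the weight of a monomial of $\Lambda$ to be the sum of $i$ over all generators $\theta_i^b$ that are {\it absent} from it. We find the term of lowest total weight in $\Phi(G)$.

Up to sign, the numerator of $\Phi(G)$ is the product over $b$ of $\prod\theta^b_{ij}$, the inner product running over the edges whose color is not $b$. These edges form a forest. For a tree on a set $B$, the product of its $\theta^b_{ij}$ is $\sum_{i\in B}\pm\prod_{j\in B\setminus i}\theta^b_j$. So the numerator has a unique monomial of lowest weight, which omits $\theta^b_i$ exactly when $i$ is the smallest vertex of a component of this forest.

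Deleting the color $b$ leaves every fan connected. So it cuts $G$ once for each $i$ with $b\in J_i$, at a bridge among the first $|J_i|$ edges of $S_i$. The component that meets this bridge on the side away from $1$ has smallest vertex $i$. Thus, for $i\ge2$, the lowest monomial omits $\theta^b_i$ if and only if $b\in J_i$.

Next, $f_G$ is the product of the $f_{S_i}$. The coordinates of Lemma \ref{strandfrac}, taken over all strands, form a linear coordinate system, and different strands use disjoint sets of them. In this system, the derivative belonging to a vertex $y$ of $S_i$ other than its last is $\partial_y+\sum\partial_j$, where $j$ runs over the vertices added after step $i$ that hang at $y$. All these indices are at least $i$, and $i$ itself occurs only for $y=i$. By Lemma \ref{strandfrac}, the unique term of lowest weight in $f_G$ is therefore a nonzero multiple of $\prod_i\partial_i^{m_i}\otimes f_{T(G)}$.

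So the lowest term of $\Phi(G)$ is a nonzero multiple of $\mu_G\otimes f_{T(G)}$, where the monomial $\mu_G\in\Lambda\otimes\cD(X)$ determines all the pairs $(J_i,m_i)$. Suppose there is a nontrivial linear relation in $\cB_n$. Among the graphs that occur in it, choose $G$ with $\mu_G$ of least weight. Apply $\Phi$ and take the coefficient of $\mu_G$. The result contradicts Lemma \ref{peel}.
\end{proof}

\section{The proofs of Theorem \ref{main1} and Theorem \ref{main2}}\label{seccount}

Assign to each graph the product of variables $q_a$, one for each edge of color $a$. Let $a_n$ be the sum of these products over $\cB_n$, and put
$$A(t)=\sum_{n\ge1}a_n\frac{t^n}{n!},\qquad \rho=tA'(t).$$
By Proposition \ref{basis}, $a_n$ records the ranks of the multigraded pieces of our module. The decomposition below follows Joyal's proof of Cayley's formula \cite{joyal}.

\begin{prop}\label{ode}
The series $\rho=t+\cdots$ satisfies $t\rho'=\rho\,C(\rho)$, where
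$$C(y)=\frac{(1+q_1y)(1+q_2y)(1+q_3y)}{1-q_1q_2q_3y^2}$$
in the full case and $C(y)=\prod_{a=1}^k(1+q_ay)$ in the tree case.
\end{prop}

\begin{proof}
Write $C(y)=1+\sum_{\ell\ge1}c_\ell y^\ell$. Then $c_\ell$ enumerates the strands on a given sequence of $\ell+1$ vertices. For $n\ge2$, a standard graph consists of its first strand, on a sequence $2=y_0,\dots,y_\ell=1$, and of graphs hanging at the $y_r$, whose vertex sets $X_r$ partition $X$. The graph on $X_r$ is an arbitrary standard graph for the order that puts $y_r$ first and keeps the other vertices in their natural order. The vertices $y_0,y_\ell$ are prescribed, and each other $y_r$ is a marked element of $X_r$. Hence
$$A''=(A')^2\sum_{\ell\ge1}c_\ell\,(tA')^{\ell-1}.$$
Now use $t\rho'=\rho+t^2A''$.
\end{proof}

For the two proofs we set every $q_a=1$ and put $z=\rho/(1+\rho)=t+\cdots$. Then
\begin{equation}\label{subst}
\frac{dt}{t}=\frac{dz}{z(1-z)\,C(\rho)},\qquad dA=\frac{z}{1-z}\,\frac{dt}{t}.
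\end{equation}

\begin{proof}[Proof of Theorem \ref{main1}]
Both modules are free by Proposition \ref{basis} and \eqref{comp}. Here
$$C(\rho)=\frac{(1+\rho)^2}{1-\rho}=\frac1{(1-z)(1-2z)},$$
so \eqref{subst} gives $z=te^{2z}$ and $A=2z+\log(1-z)$. By \eqref{comp}, the ranks of the $\sQ_3(n)$ have exponential generating function $e^A=(1-z)e^{2z}$. Lagrange inversion gives
\begin{align*}
\operatorname{rank}\sQ_3(n)&=(n-1)!\,[z^{n-1}]\,(1-2z)e^{2(n+1)z}\\
&=(2n+2)^{n-1}-2(n-1)(2n+2)^{n-2}=2^n(n+1)^{n-2}.
\end{align*}
In the same way, $a_n=(n-1)!\,[z^{n-1}]\big(2-\frac1{1-z}\big)e^{2nz}$, which is the stated rank of $\Eil_3(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The module is free by Proposition \ref{basis}. Here $C(\rho)=(1-z)^{-k}$, so \eqref{subst} gives
$$z=t\exp\Big(\sum_{j=1}^{k-1}\frac{1-(1-z)^j}{j}\Big),\qquad \frac{dA}{dz}=(1-z)^{k-2}.$$
The formula follows by Lagrange inversion.
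\end{proof}

\begin{ex}\label{small}
Let $e_1,e_2,e_3$ be the elementary symmetric polynomials in $q_1,q_2,q_3$. In the full case,
$$a_2=e_1,\qquad a_3=2e_1^2+e_2+e_3,\qquad a_4=6e_1^3+8e_1e_2+2e_3+10e_1e_3.$$
So $\Eil_3(4)$ has rank $266$: trees contribute $236$, and graphs with four edges contribute $30$. By the formula of \cite{gdl}, $\Lie_3(4)$ has rank $235$.
\end{ex}

\section{Natural operations}\label{secnat}

In this section $R$ is a field of characteristic zero. Let $W$ be the polynomial ring in variables $w^a_{ij}$, for $i<j$ in $X$ and $1\le a\le k$, and put $w^a_{ji}=-w^a_{ij}$. Any $k$ antisymmetric $N\times N$ matrices $\pi^1,\dots,\pi^k$ define compatible Poisson brackets
$$\{f,g\}_a=\sum_{r,s}\pi^a_{rs}\,\frac{\partial f}{\partial y_r}\frac{\partial g}{\partial y_s}$$
on $R[y_1,\dots,y_N]$. We attach operators to graphs as Kontsevich does \cite{kon}.

\begin{defn}\label{natural}
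For $F\in W$, let $F_\pi$ be the $n$-linear differential operator with constant coefficients whose symbol is $F$ evaluated at $w^a_{ij}=p_i\cdot\pi^ap_j$. Here $p_i\in R^N$ stands for the derivatives of the $i$th argument. We call $F$ {\it natural} if, for all $N$ and $\pi$, every polynomial vector field $\xi$ that is a derivation of all $k$ brackets satisfies
\begin{equation}\label{inv}
\sum_iF_\pi(f_1,\dots,\xi f_i,\dots,f_n)-\xi F_\pi(f_1,\dots,f_n)=0.
\end{equation}
We write $\sN_k(n)$ for the space of natural $F$.
\end{defn}

The product and the brackets are natural, and so is any composition of natural operations.

\begin{proof}[Proof of Theorem \ref{main3}]
Let $x^a_{ij}=-x^a_{ji}$ act on $W$ as $\partial/\partial w^a_{ij}$ for $i<j$, and put $x^a_{ii}=0$. Let $I$ be the ideal generated by (M), (J) and (MJ). The dual of $\sQ_k(n)$ is the space of polynomials killed by $I$. We show that these are exactly the natural ones.

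By the Leibniz rule and the chain rule, the symbol of the left side of \eqref{inv} is
\begin{equation}\label{symbol}
\sum_{m\ge1}\frac1{m!}\sum_{i,j_1,\dots,j_m}\ \sum_{a_1,\dots,a_m}T^{a_1\cdots a_m}(p_i,p_{j_1},\dots,p_{j_m})\ x^{a_1}_{ij_1}\cdots x^{a_m}_{ij_m}F,
\end{equation}
evaluated at $w^a_{ij}=p_i\cdot\pi^ap_j$. Here
$$T^{a_1\cdots a_m}(p_0,\dots,p_m)=p_0\cdot\nabla_{\pi^{a_1}p_1}\cdots\nabla_{\pi^{a_m}p_m}\xi,$$
and $\nabla$ is the directional derivative. Taking $F=w^a_{12}$ shows that $\xi$ is a derivation of the $a$th bracket if and only if $T^a(p_0,p_1)$ is symmetric.

Suppose $IF=0$, and let $\xi$ be a derivation of all the brackets. Differentiating the symmetry of the $T^a$, we see that $T^{a_1\cdots a_m}$ is unchanged when $p_0$ is exchanged with any $p_s$. So it is symmetric in $p_0,\dots,p_m$. It is also unchanged when the pairs $(a_s,p_s)$ are permuted, so it is symmetric in $a_1,\dots,a_m$. At each point of $R^N$ it is therefore a linear combination of tensors $v_{a_1}\cdots v_{a_m}\tau(p_0)\cdots\tau(p_m)$, with $v\in R^k$ and $\tau$ a linear form. To prove that \eqref{symbol} vanishes, it suffices to show that
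\begin{equation}\label{star}
\sum_i\tau_i\Big(\sum_j\tau_jx_{ij}(v)\Big)^m
\end{equation}
lies in $I$ for all scalars $\tau_i$ and all $m\ge1$.

Modulo (M), the element \eqref{star} is a linear combination of the elements
$$\sigma(Y)=\sum_{i\in Y}\prod_{j\in Y\setminus i}x_{ij}(v),\qquad |Y|=m+1.$$
These vanish for $|Y|=2$. For $|Y|\ge3$, choose $l\ne h$ in $Y$. By \eqref{arnold}, we have $x_{il}(v)x_{ih}(v)\equiv x_{lh}(v)(x_{il}(v)-x_{ih}(v))$ modulo $I$ for $i\ne l,h$. Hence
$$\sigma(Y)\equiv x_{lh}(v)\big(\sigma(Y\setminus h)-\sigma(Y\setminus l)\big),$$
and $\sigma(Y)\in I$ by induction. So $F$ is natural.

Conversely, suppose $F$ is natural. Take $N=n+2$ and
$$\pi^a=\omega^a\oplus v_a\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \xi=y_{n+1}^2\frac{\partial}{\partial y_{n+2}},\qquad p_i=\varepsilon_i+\tau_i\varepsilon_{n+2},$$
where the $\omega^a$ are arbitrary antisymmetric $n\times n$ matrices and the $\varepsilon_r$ are the unit vectors. Then $\xi$ is a derivation of all the brackets, $p_i\cdot\pi^ap_j=\omega^a_{ij}$, and $T^{ab}(p_i,p_j,p_l)=2v_av_b\tau_i\tau_j\tau_l$. Only $m=2$ contributes to \eqref{symbol}. So \eqref{star} with $m=2$ kills $F$, for all $\tau_i$ and $v$. The coefficients of $\tau_i\tau_j^2$ and $\tau_i\tau_j\tau_l$ in it are $x_{ij}(v)^2$ and $2\sigma(\{i,j,l\})$. As $v$ varies these generate $I$, so $IF=0$.

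The three dimensions follow from Theorems \ref{main1} and \ref{main2}, together with Lemma \ref{sparse} and \eqref{comp}.
\end{proof}

\begin{rem}
A monomial of $\sP_k(n)$ acts as the product, over its brackets, of $\sum w^a_{ij}$, where $a$ is the color of the bracket and $i,j$ run over the letters in its two arguments. For $k=2$ the resulting pairing with $\sQ_2(n)$ is, up to sign conventions, the one that Liu proves to be perfect. So every natural operation of two brackets is a combination of such monomials. For $k=3$, the determinant of the three vectors $w_{12},w_{23},w_{31}$ is killed by $I$ and hence is natural. It has degree three, while the monomials of $\sP_3(3)$ have degree at most two.
\end{rem}

\section{Further discussion and questions}\label{secques}

The values for $k\le3$ suggest comparing $\sQ_k(n)$ with the diagonal coinvariants of the symmetric group $\mathfrak S_n$ in $k$ sets of variables. For every larger $k$, the dimensions already differ at $n=4$.

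\begin{prop}
Let $R=\Q$ and $k\ge4$. Then $\dim\sQ_k(4)$ is strictly smaller than the dimension of the diagonal coinvariants of $\mathfrak S_4$ in $k$ sets of variables.
\end{prop}

\begin{proof}
The formula for the latter dimension in \cite[Section 2]{ber} can be written as $\sum_{j=0}^6d_j\binom kj$, with $(d_j)=(1,23,78,96,51,12,1)$. We have $\dim\sQ_k(4)=\sum_{j=0}^6b_j\binom kj$, where $b_j$ is the dimension spanned by the graphs whose set of colors is exactly $\{1,\dots,j\}$. The values $1,24,125,400$ for $k\le3$ give $b_j=d_j$ for $j\le3$.

Let $V=\Q^k$. By \eqref{arnold} and (M), a triangle is alternating in the three vectors on its edges. So a graph with four vertices and at least five edges is alternating in all its vectors. Hence $b_5\le6$ and $b_6\le1$, and only graphs with four edges contribute to $b_4$.

These have $15$ underlying graphs: $12$ triangles with a pendant edge, and $3$ squares. A square is alternating modulo the former, so the squares contribute at most $3$. The former span the image of a $GL(V)$-map from $(\bigwedge^3V\otimes V)^{\oplus12}$, whose weight space of weight $(1,1,1,1)$ has dimension $48$. This map has a nonzero kernel, since for three colors its source has dimension $36$ and its image has dimension at most $30$, by Example \ref{small}. Every nonzero polynomial $GL(V)$-module of degree four contains the weight $(1,1,1,1)$. So $b_4\le47+3<d_4$.
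\end{proof}

Lemma \ref{closed} uses $k=3$ in an essential way, and we leave the following open.

\begin{ques}
For $k\ge4$, is $\sQ_k(n)$ free over $\Z$, and what is its rank?
\end{ques}

The number $2^n(n+1)^{n-2}$ counts the trees with $n$ labeled oriented edges and unlabeled vertices.

\begin{ques}
Is there a direct bijection between these trees and our basis for $\sQ_3(n)$?
\end{ques}

\end{document}
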